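\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fs}{F_\sigma}
\newcommand{\Gd}{G_\delta}
\newcommand{\Fsd}{F_{\sigma\delta}}
\newcommand{\Gds}{G_{\delta\sigma}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\dom}{\operatorname{dom}}

\title{Borel groups generated by Hurewicz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54D20; Secondary 03E15, 03E35, 54H11}

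\begin{document}

\begin{abstract}
Zdomskyy asked whether a Borel subgroup of a Polish group can be generated by a subspace with the Hurewicz property without being $\sigma$-compact. We settle this problem, and locate the Borel class where the answer changes:
\begin{enumerate}
\item Every $\Fsd$ subgroup generated by a Hurewicz subspace is $\sigma$-compact.
\item Under the Continuum Hypothesis, there is a $\Gds$ subgroup of the real line that is not $\sigma$-compact and has the form $X+X$ for a Hurewicz set $X$.
\item For Borel subgroups in general, the answer is independent of ZFC.
\end{enumerate}
The main tool is a separation theorem for finite products of Hurewicz sets. It is derived from Tsaban's version of Peng's nested intervals argument.
\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest \emph{selection principles} were introduced as approximations to $\sigma$-compactness. A space $X$ is \emph{Menger} if, given open covers $\cU_0,\cU_1,\dotsc$ of $X$, there are finite families $\cF_n\sub\cU_n$ such that each point of $X$ lies in $\bigcup\cF_n$ for some $n$. It is \emph{Hurewicz} if the finite families can be chosen so that each point lies in $\bigcup\cF_n$ for almost all $n$, that is, for all but finitely many $n$. Every $\sigma$-compact space is Hurewicz, and every Hurewicz space is Menger. Both properties pass to continuous images and to countable unions.

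For definable sets, the approximation is exact: An analytic Menger space is $\sigma$-compact~\cite{Hure,Arh}. For arbitrary sets it is not, and products show the difference. Under the Continuum Hypothesis, there is a Hurewicz set of real numbers whose square is not Menger~\cite{coc2}.

The group generated by a set is a countable union of continuous images of finite powers of that set. Thus, a $\sigma$-compact set generates a $\sigma$-compact group. The following problem asks whether a Hurewicz set does the same, provided that the resulting group is definable.

\begin{prob}[{Zdomskyy~\cite{ZdBorel}; see also \cite[Problem~2.2]{OPiT}}]
\label{prob:main}
Is there a Borel subgroup of a Polish group that is generated by a Hurewicz subspace and is not $\sigma$-compact?
\end{prob}

The problem grew out of the Scheepers Diagram Problem of Just, Miller, Scheepers and Szeptycki~\cite{coc2}, which Zdomskyy translated into questions about the generating sets of one specific $\Fsd$ subgroup of the Cantor group~\cite{ZdBorel}. Peng~\cite[Theorem~23]{Peng} proved that the Hurewicz property implies $\mathsf{S}_{\mathrm{fin}}(\Gamma,\Omega)$, and this disposes of that particular group. Tsaban~\cite[Section~3]{Book} reduced Peng's proof to a short argument: Apply the Hurewicz property $k$ times, on faster and faster scales, so that any $k$ points are served on nested intervals of indices.

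For arbitrary Borel groups, we know of two earlier contributions. The answer would be negative if every Hurewicz subset of a Borel set had a $\sigma$-compact superset inside that Borel set, but Banakh and Zdomskyy showed that this fails when $\mathfrak{b}=\mathfrak{d}$~\cite{BZ}, \cite[Problem~2.3]{OPiT}. On the other hand, Zdomskyy's theorem on products in the Miller model~\cite{ZdMiller} implies that a negative answer is consistent.

In Section~\ref{sec:hull}, we turn the nested intervals argument into a separation theorem for products, which can replace the failed separation property. In Section~\ref{sec:Fsd}, we deduce that the answer to Problem~\ref{prob:main} is negative, in ZFC, for all $\Fsd$ groups. In Section~\ref{sec:example}, we show that the Continuum Hypothesis gives a positive answer, with a $\Gds$ group. Each of the Borel classes $\mathbf{\Sigma}^0_\alpha$ and $\mathbf{\Pi}^0_\alpha$ is contained in $\Fsd$ or contains $\Gds$, so the problem is settled for all of these classes. Section~\ref{sec:disjoint} shows that the hypothesis of the separation theorem is optimal, too.

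All spaces are separable and metrizable, and $\N=\{0,1,2,\dotsc\}$.

\section{The Hull Theorem}
\label{sec:hull}

A \emph{hull} of a subset $X$ of a Polish space is a $\sigma$-compact subset of that space containing $X$. The Hurewicz property is characterized by the existence of small hulls. This is due to Just, Miller, Scheepers and Szeptycki~\cite{coc2} for sets of real numbers, and the general case has the same short proof.

\begin{lem}
\label{lem:JMSS}
For a subset $X$ of a Polish space, the following conditions are equivalent:
\begin{enumerate}
\item The space $X$ is Hurewicz.
\item Every $\Gd$ set containing $X$ contains a hull of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)\Impl(2)$: Let $W$ be a $\Gd$ set containing $X$, with a compatible complete metric. Apply the Hurewicz property to the covers of $X$ by the open balls of $W$ of radius $2^{-n}$. Let $C_n$ be the closure, in $W$, of the union of the $n$th selected finite family. Each set $\bigcap_{n\ge N}C_n$ is complete and totally bounded, and the union of these compact sets contains $X$.

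$(2)\Impl(1)$: Let $\cU_0,\cU_1,\dotsc$ be covers of $X$ by open subsets of the Polish space. The $\Gd$ set $\bigcap_n\bigcup\cU_n$ contains a hull of $X$. Write this hull as an increasing union of compact sets $K_n$, and choose finite families $\cF_n\sub\cU_n$ covering $K_n$.
\end{proof}

Since products of Hurewicz sets need not be Hurewicz, condition (2) may fail for a product. We will prove that it holds whenever the $\Gd$ set leaves enough room around the factors.

\begin{thm}[Hull Theorem]
\label{thm:hull}
For $i=1,\dotsc,k$, let $M_i$ be a Polish space, $A_i$ an $\Fsd$ subset of $M_i$, and $X_i$ a Hurewicz subset of $A_i$. Let $W$ be a $\Gd$ subset of $M_1\x\dotsb\x M_k$ containing $A_1\x\dotsb\x A_k$. Then there are hulls $F_i$ of the sets $X_i$ with
\[
F_1\x\dotsb\x F_k\sub W.
\]
\end{thm}

For the rest of this section, fix the spaces $M_i$ and their Hurewicz subsets $X_i$. Call a set $Z\sub\prod_i M_i$ \emph{avoidable} if there are hulls $F_i$ of the sets $X_i$ with $Z\cap\prod_iF_i=\emptyset$.

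By Lemma~\ref{lem:JMSS}, each set $X_i$ has a hull. The intersection of a hull of $X_i$ with an $\Fs$ superset of $X_i$ is again a hull. It follows that:
\begin{enumerate}
\item[(a)] The empty set is avoidable, and so is every finite union of avoidable sets.
\item[(b)] If $E_i\supseteq X_i$ are $\Fs$ sets and $Z\cap\prod_iE_i$ is avoidable, then $Z$ is avoidable.
\end{enumerate}

A countable intersection of hulls need not contain a hull, so there is no similar reason for countable unions to be avoidable. This is where the nested intervals of Peng and Tsaban enter. The new observation is that their argument imposes a separate $\Fs$ condition on each of the $k$ points.

\begin{lem}
\label{lem:union}
A countable union of closed avoidable sets is avoidable.
\end{lem}
\begin{proof}
By (a), it suffices to consider an increasing sequence $Z_0\sub Z_1\sub\dotsb$ of closed avoidable sets.

For each $n$, take hulls witnessing that $Z_n$ is avoidable, and write the $i$th one as an increasing union of compact sets $K^n_{i,m}$, for $m\in\N$. The compact set $\prod_iK^n_{i,m}$ misses the closed set $Z_n$. Thus, there are open sets $U^n_{i,m}\supseteq K^n_{i,m}$ with
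\begin{equation}
\label{eq:miss}
Z_n\cap\prod_{i=1}^k\cl{U^n_{i,m}}=\emptyset.
\end{equation}
For each $n$, every point of $X_i$ lies in $U^n_{i,m}$ for almost all $m$. This fact and~\eqref{eq:miss} are preserved if we replace $U^n_{i,m}$ by $\bigcap_{j\le n}U^j_{i,m}$. We may therefore assume that the sets $U^n_{i,m}$ decrease with $n$.

We define functions $g_0,\dotsc,g_k\colon\N\to\N$, all satisfying $g_i(t)\ge t$. Put $g_0(t):=t$. Given the function $g_{i-1}$, let
\[
V^n_{i,t}:=\bigcap_{m=t}^{g_{i-1}(t)}U^n_{i,m}.
\]
For each $n$, the open sets $V^n_{i,t}$ with $t\ge n$ cover $X_i$. As $X_i$ is Hurewicz, there are finite sets $P^n_i\sub\{n,n+1,\dotsc\}$ such that every point of $X_i$ lies in the closed set
\[
C^n_i:=\bigcup_{t\in P^n_i}\cl{V^n_{i,t}}
\]
for almost all $n$. Let $g_i(n)$ be the largest element of $\{n\}\cup g_{i-1}[P^n_i]$.

The sets
\[
E_i:=\bigcup_{N\in\N}\bigcap_{n\ge N}C^n_i
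\]
are $\Fs$ supersets of the sets $X_i$. By (a) and (b), it remains to show that $\prod_iE_i$ misses every set $Z_n$.

Let $(x_1,\dotsc,x_k)\in\prod_iE_i$. Choose $N$ such that $x_i\in C^t_i$ for all $i$ and all $t\ge N$, and fix $n\ge N$. We choose numbers
\[
n=t_k\le t_{k-1}\le\dotsb\le t_0.
\]
Given $t_i$, with $i\ge1$, we have $x_i\in C^{t_i}_i$. Thus, there is a number $t_{i-1}\in P^{t_i}_i$ with $x_i\in\cl{V^{t_i}_{i,t_{i-1}}}$.

Consider the intervals $J_i:=[t_i,g_i(t_i)]$. Since $t_{i-1}\in P^{t_i}_i$, we have $t_i\le t_{i-1}$ and $g_{i-1}(t_{i-1})\le g_i(t_i)$. Hence,
\[
\{t_0\}=J_0\sub J_1\sub\dotsb\sub J_k.
\]
For each $i\ge 1$ and each $m\in J_{i-1}$, we have
\[
x_i\in\cl{U^{t_i}_{i,m}}\sub\cl{U^n_{i,m}}.
\]
The number $m=t_0$ works for all $i$ at once. By~\eqref{eq:miss}, we have $(x_1,\dotsc,x_k)\notin Z_n$. This holds for all $n\ge N$, and the sets $Z_n$ increase, so it holds for all $n$.
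\end{proof}

Lemma~\ref{lem:union} lets us pass from an unavoidable set to a compact part of it that is still unavoidable. The $\Fsd$ hypothesis tells us which parts to take.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Assume that the $\Fs$ set $Z:=\bigl(\prod_iM_i\bigr)\sm W$ is not avoidable. Let $L_i$ be hulls of the sets $X_i$. By (b), the $\sigma$-compact set $Z\cap\prod_iL_i$ is not avoidable. By Lemma~\ref{lem:union}, it has a compact subset $Z_0$ that is not avoidable.

Write $A_i=\bigcap_nE^n_i$, where all sets $E^n_i$ are $\Fs$. Suppose that a compact unavoidable set $Z_n$ has been chosen. By (b), the $\sigma$-compact set $Z_n\cap\prod_iE^n_i$ is not avoidable. By Lemma~\ref{lem:union}, it has a compact subset $Z_{n+1}$ that is not avoidable.

By (a), the decreasing compact sets $Z_n$ are nonempty. A point in their intersection belongs both to $Z$ and to $\prod_iA_i$. This is impossible, since $\prod_iA_i\sub W$.
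\end{proof}

\section{When the generated group is $\sigma$-compact}
\label{sec:Fsd}

Many familiar groups are $\Fsd$ without being $\sigma$-compact. Two examples are the space $c_0$ of null sequences, as a subgroup of $\R^\N$, and the ideal of sets of asymptotic density zero, as a subgroup of the Cantor group $\Z_2^\N$. Both lie in $\sigma$-compact groups, so Lemma~\ref{lem:JMSS} alone does not prevent them from having Hurewicz generating sets. The Hull Theorem does.

\begin{thm}
\label{thm:Fsd}
For an $\Fsd$ subgroup $G$ of a Polish group, the following conditions are equivalent:
\begin{enumerate}
\item The group $G$ is generated by a Hurewicz subspace.
\item The group $G$ is $\sigma$-compact.
\end{enumerate}
\end{thm}
\begin{proof}
$(2)\Impl(1)$: The group itself is Hurewicz.

$(1)\Impl(2)$: Let $H$ be the ambient Polish group, and $X$ a Hurewicz set generating $G$. After adding the identity and the inverses of the elements of $X$, the set $X$ is still Hurewicz, and every element of $G$ is a product of finitely many elements of $X$.

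Let $W$ be a $\Gd$ subset of $H$ containing $G$. For each $k\ge1$, the set
\[
W_k:=\{\,(x_1,\dotsc,x_k)\in H^k : x_1\dotsm x_k\in W\,\}
\]
is $\Gd$. Since $G$ is a group, $W_k$ contains the Cartesian power $G^k$. By the Hull Theorem, there are hulls $F_{k,1},\dotsc,F_{k,k}$ of $X$ whose Cartesian product is contained in $W_k$. The set
\[
F:=\bigcup_{k\ge1}F_{k,1}\cdot F_{k,2}\dotsm F_{k,k}
\]
is $\sigma$-compact, and $G\sub F\sub W$.

By Lemma~\ref{lem:JMSS}, the space $G$ is Hurewicz. Being analytic, it is $\sigma$-compact.
\end{proof}

The proof uses nothing about groups beyond the continuity of the operations. In particular, the theorem holds for $\Fsd$ subsemigroups of Polish semigroups, and for $\Fsd$ subrings of Polish rings.

\section{A Borel group generated by a Hurewicz set}
\label{sec:example}

In the proof of the Hull Theorem, a point that met infinitely many $\Fs$ requirements was forced into the given sets $A_i$. For $\Gds$ sets there is no such argument, and we will see that Theorem~\ref{thm:Fsd} may fail for them.

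\begin{thm}
\label{thm:real}
There is a $\Gds$ subgroup $G$ of $\R$, not $\sigma$-compact, such that the Continuum Hypothesis implies that $G=X+X$ for some Hurewicz set $X\sub G$.
\end{thm}

The group will be an ideal in a ring, and we will split each of its elements as
\[
z=zr+z(1-r).
\]
The parameter $r$ will sometimes resemble an element of the ideal, which controls the first summand, and sometimes an element of the coset of $1$, which controls the second. We begin by constructing the parameters.

Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$. The space $R:=(\N\cup\{\infty\})^\N$ is homeomorphic to the Cantor space. Let
\begin{align*}
A&:=\{\,r\in R : \liminf_t r(t)\text{ is finite and even}\,\};\\
B&:=\{\,r\in R : \liminf_t r(t)\text{ is finite and odd}\,\}.
\end{align*}
These disjoint sets are $\Gds$. Indeed, $\liminf_tr(t)=\ell$ if and only if there is $N$ such that $r(t)\ge\ell$ for all $t\ge N$ and $r(t)=\ell$ for infinitely many $t$.

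A \emph{pattern} is a finite-to-one function $p\colon\dom(p)\to\N$, where $\dom(p)$ is a subset of $\N$ with infinite complement. For a pattern $p$, the set
\[
[p]:=\{\,r\in R : r(t)=p(t)\text{ for almost all }t\in\dom(p)\,\}
\]
is uncountable and $\sigma$-compact. A pattern $q$ \emph{refines} $p$ if $q(t)$ is defined and equal to $p(t)$ for almost all $t\in\dom(p)$. This relation is transitive, and it implies that $[q]\sub[p]$.

\begin{lem}
\label{lem:pattern}
\mbox{}
\begin{enumerate}
\item Let $p_0,p_1,\dotsc$ be patterns, each refining its predecessor. Then some pattern refines all of them.
\item Let $p$ be a pattern, $E\in\{A,B\}$, and $W$ a $\Gd$ subset of $R$ containing $E\cap[p]$. Then $p$ has a refinement $q$ with $[q]\sub W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose numbers $N_0<N_1<\dotsb$ such that, for each $n$:
\begin{itemize}
\item Above $N_n$, the function $p_n$ extends the functions $p_0,\dotsc,p_{n-1}$, and all of its values are at least $n$.
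\item The interval $(N_n,N_{n+1}]$ is not contained in $\dom(p_n)$.
\end{itemize}
The union of the restrictions of the functions $p_n$ to the intervals $(N_n,N_{n+1}]$ is the required pattern.

(2) Write $W$ as the intersection of decreasing open sets $W_j$. Let $\ell_j:=2j$ if $E=A$, and $\ell_j:=2j+1$ if $E=B$. Let $a_j\in R$ be the extension of $p$ that takes the value $\ell_j$ at every point outside $\dom(p)$. Since $p$ is finite-to-one and its domain has infinite complement, we have $\liminf_ta_j(t)=\ell_j$.

For each $N$, every element of $R$ that agrees with $a_j$ on $[N,\infty)$ belongs to $E\cap[p]$, and hence to $W_j$. By compactness, there is $N'>N$ such that agreeing with $a_j$ on $[N,N')$ already implies membership in $W_j$. We can thus choose successive finite intervals $I_0<I_1<\dotsb$ such that:
\begin{itemize}
\item Every element of $R$ that agrees with $a_j$ on $I_j$ belongs to $W_j$.
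\item Between $I_j$ and $I_{j+1}$ there is a point outside $\dom(p)$.
\end{itemize}
Let $q:=p\cup\bigcup_j(a_j{\restriction}I_j)$. The domain of $q$ has infinite complement. The function $q$ is finite-to-one, because the numbers $\ell_j$ are distinct and the intervals $I_j$ are finite. Each element of $[q]$ agrees with $a_j$ on $I_j$ for almost all $j$, and therefore belongs to $W$.
\end{proof}

The next construction is a diagonalization in the style of Galvin and Miller~\cite{GM}. Each $\Gd$ set is either refuted by a new point, or made to contain all future points.

\begin{lem}
\label{lem:T}
Assume the Continuum Hypothesis. There is an uncountable set $T\sub R$ with the following property. Whenever $E\in\{A,B\}$ and $W\sub R$ is a $\Gd$ set containing $T\cap E$, there is a hull $F\sub W$ of $T\cap E$ such that $T\sm F$ is countable.
\end{lem}
\begin{proof}
List as $(E_\alpha,W_\alpha)$, for $\alpha<\omega_1$, all pairs consisting of a member of $\{A,B\}$ and a $\Gd$ subset of $R$. We construct patterns $p_\alpha$, each refining all earlier ones. Let $p_0$ be the empty pattern, and use Lemma~\ref{lem:pattern}(1) at limit stages.

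At stage $\alpha$, put into $T$ a point of $[p_\alpha]$ that was not chosen before, and then distinguish two cases.
\begin{enumerate}
\item If $E_\alpha\cap[p_\alpha]\not\sub W_\alpha$, also put into $T$ a point of $(E_\alpha\cap[p_\alpha])\sm W_\alpha$, and let $p_{\alpha+1}:=p_\alpha$.
\item Otherwise, use Lemma~\ref{lem:pattern}(2) to find a refinement $p_{\alpha+1}$ of $p_\alpha$ with $[p_{\alpha+1}]\sub W_\alpha$.
\end{enumerate}
The resulting set $T$ is uncountable.

Suppose that $T\cap E_\alpha\sub W_\alpha$. Then the second case occurred at stage $\alpha$. The $\sigma$-compact set $[p_{\alpha+1}]$ is contained in $W_\alpha$, and it contains all points chosen after stage $\alpha$. To obtain $F$, add to this set the countably many points of $T\cap E_\alpha$ that it misses.
\end{proof}

The following theorem is the general form of our example.

\begin{thm}
\label{thm:ring}
Let $S$ be a $\sigma$-compact commutative topological ring with unit, and $G$ a proper ideal of $S$. Suppose that there is a continuous map $\varphi\colon R\to S$ with $\varphi(r)\in G$ for all $r\in A$, and $1-\varphi(r)\in G$ for all $r\in B$. Then:
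\begin{enumerate}
\item The ideal $G$ is not $\sigma$-compact.
\item Under the Continuum Hypothesis, there is a Hurewicz set $X\sub G$ with $X+X=G$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The compact set $\{0,1\}^\N$ is contained in $A\cup B$. Since $1\notin G$, the set $\varphi^{-1}[G]\cap\{0,1\}^\N$ consists of the sequences with infinitely many zeros. By the Baire Category Theorem, this set is not $\Fs$.

(2) Let $T$ be as in Lemma~\ref{lem:T}. Since $|G|\le\mathfrak{c}=|T|$, there is an injective map $z\mapsto r_z$ from $G$ into $T$. For $E\in\{A,B\}$, let
\[
Y_E:=\bigl(S\x(T\cap E)\bigr)\cup\{\,(z,r_z) : z\in G\,\}.
\]

We claim that the space $Y_E$ is Hurewicz. As $S$ is $\sigma$-compact, it suffices to prove this for the set $Y:=Y_E\cap(K\x R)$, where $K$ is a compact subset of $S$. Let $W$ be a $\Gd$ subset of $K\x R$ containing $Y$. By the compactness of $K$, the set
\[
W':=\{\,r\in R : K\x\{r\}\sub W\,\}
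\]
is $\Gd$. It contains $T\cap E$, so there is a hull $F\sub W'$ of $T\cap E$ such that $T\sm F$ is countable. The points of $Y$ outside $K\x F$ have the form $(z,r_z)$ with $r_z\in T\sm F$, and there are only countably many such points. Thus, $(K\x F)\cup Y$ is a hull of $Y$ contained in $W$. The claim follows from Lemma~\ref{lem:JMSS}.

Let
\[
X:=\{\,z\varphi(r) : (z,r)\in Y_A\,\}\cup\{\,z(1-\varphi(r)) : (z,r)\in Y_B\,\}.
\]
This is a union of two continuous images of Hurewicz spaces, so it is Hurewicz. In each of the displayed products, at least one factor belongs to the ideal $G$. Thus, $X\sub G$. Finally, every element $z\in G$ is the sum of the elements $z\varphi(r_z)$ and $z(1-\varphi(r_z))$ of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The real line contains a Cantor set that is algebraically independent over the rationals, by a theorem of von Neumann (see also \cite[Section~19.A]{Kechris}). Identify $R$ with such a set. The subring $S:=\Z[R]$ of $\R$ is $\sigma$-compact. Algebraically, it is the polynomial ring over $\Z$ whose indeterminates are the elements of $R$. Let $\pi\colon S\to S$ be the unital ring homomorphism with
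\[
\pi(r)=
\begin{cases}
0 & r\in A,\\
1 & r\in B,\\
r & r\in R\sm(A\cup B).
\end{cases}
\]
Let $G$ be the kernel of $\pi$. Theorem~\ref{thm:ring} applies, with $\varphi$ the inclusion map. It remains to show that $G$ is $\Gds$.

Let $z$ be a nonzero element of $G$. Then $z=f(r_1,\dotsc,r_n)$, where $n\ge1$, the points $r_i\in R$ are distinct, and $f$ is a polynomial over $\Z$ in which all $n$ variables occur. Choose pairwise disjoint clopen sets $C_i\sub R$ with $r_i\in C_i$. Let $E_i$ be $A$ if $r_i\in A$, $B$ if $r_i\in B$, and $R$ otherwise. The point $z$ belongs to the set
\[
D:=f\bigl[(C_1\cap E_1)\x\dotsb\x(C_n\cap E_n)\bigr].
\]
There are only countably many sets of this form, so it suffices to prove that $D$ is a $\Gds$ subset of $G$.

In the polynomial $f$, substitute $0$ for the $i$th variable when $E_i=A$, and $1$ when $E_i=B$. Since $\pi(z)=0$ and the remaining points $r_i$ are algebraically independent, the result is the zero polynomial. Consequently,
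\[
\pi(f(s_1,\dotsc,s_n))=f(\pi(s_1),\dotsc,\pi(s_n))=0
\]
whenever $s_i\in E_i$ for all $i$. Thus, $D\sub G$.

For $(s_1,\dotsc,s_n)\in\prod_iC_i$, the indeterminates that occur in the element $f(s_1,\dotsc,s_n)$ of $\Z[R]$ are exactly $s_1,\dotsc,s_n$. As the sets $C_i$ are pairwise disjoint, the map $f$ is injective on $\prod_iC_i$. It is therefore a homeomorphism from this compact set onto a compact subset of $\R$. The set $D$ is the image of a $\Gds$ set under this homeomorphism, so it is $\Gds$.
\end{proof}

If we allow a higher Borel class, then a well-known group will do. The following ideal also appears as an obstruction in the work of Laczkovich and Rec\l{}aw~\cite{LR} and of Debs and Saint Raymond~\cite{DSR} on separating an ideal from its dual filter.

\begin{exam}
Let $S$ be the compact ring $\Z_2^{\N\x\N}$. The Borel ideal $\mathrm{Fin}\otimes\mathrm{Fin}$ consists of all $x\in S$ such that, for almost all $n$, we have $x(n,m)=0$ for almost all $m$. Define a continuous map $\varphi\colon R\to S$ by
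\[
\varphi(r)(n,m):=\min\{n,r(n),r(n+1),\dotsc,r(n+m)\}\bmod 2.
\]
If $\liminf_tr(t)=\ell<\infty$, then for almost all $n$, the minimum equals $\ell$ for almost all $m$. Thus, Theorem~\ref{thm:ring} applies. The subgroup $\mathrm{Fin}\otimes\mathrm{Fin}$ of the Cantor group is not $\sigma$-compact, and under the Continuum Hypothesis it is generated by a Hurewicz subspace.
\end{exam}

Some additional hypothesis is needed for these examples. Zdomskyy~\cite{ZdMiller} proved that, in the Miller model, finite products of metrizable Menger spaces are Menger.

\begin{cor}
The answer to Problem~\ref{prob:main} is independent of ZFC.
\end{cor}
\begin{proof}
Under the Continuum Hypothesis, the answer is positive by Theorem~\ref{thm:real}. In the Miller model, all finite powers of a Hurewicz subspace of a Polish group are Menger, and hence so is the group that it generates. If that group is Borel, then it is $\sigma$-compact.
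\end{proof}

\section{When Hurewicz sets have disjoint hulls}
\label{sec:disjoint}

The simplest instance of the Hull Theorem concerns two factors and the complement of the diagonal. It says that Hurewicz subsets of disjoint $\Fsd$ sets have disjoint hulls. We conclude by showing that, under the Continuum Hypothesis, no other pair of Borel sets in the Cantor space has this property. The reduction to the sets $A$ and $B$ of Section~\ref{sec:example} uses a Wadge game, together with Martin's theorem that Borel games are determined~\cite[Sections~20 and~21]{Kechris}.

\begin{thm}
Assume the Continuum Hypothesis. For disjoint Borel sets $P,Q\sub\{0,1\}^\N$, the following conditions are equivalent:
\begin{enumerate}
\item The sets $P$ and $Q$ are contained in disjoint $\Fsd$ sets.
\item Any two Hurewicz sets $X\sub P$ and $Y\sub Q$ have disjoint hulls.
\end{enumerate}
The implication $(1)\Impl(2)$ holds in ZFC.
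\end{thm}
\begin{proof}
$(1)\Impl(2)$: Apply the Hull Theorem, with $W$ the complement of the diagonal.

$(2)\Impl(1)$: Fix a homeomorphism identifying $R$ with $\{0,1\}^\N$. Two players alternately choose the digits of points $r$ and $y$ of this space, the first player those of $r$, and the second those of $y$. The second player wins if both implications
\[
r\in A\Impl y\in P,\qquad r\in B\Impl y\in Q
\]
hold. This game is Borel, and hence determined.

Suppose that the second player has a winning strategy. It yields a continuous map $\varphi$ with $\varphi[A]\sub P$ and $\varphi[B]\sub Q$. Let $T$ be as in Lemma~\ref{lem:T}. By Lemma~\ref{lem:JMSS}, the sets $T\cap A$ and $T\cap B$ are Hurewicz, and so are their images under $\varphi$. By (2), these images have disjoint hulls. Taking preimages, we obtain disjoint hulls $F_A$ of $T\cap A$ and $F_B$ of $T\cap B$.

The $\Gd$ set $R\sm F_B$ contains $T\cap A$. Thus, it contains a $\sigma$-compact set $F$ with $T\sm F$ countable. The $\Gd$ set $R\sm F$, in turn, contains $T\cap B$, and therefore contains all but countably many points of $T$. It follows that $T$ is countable, which is a contradiction.

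Thus, the first player has a winning strategy. It yields a continuous map $\psi$ such that, for each point $y$, either $\psi(y)\in A$ and $y\notin P$, or $\psi(y)\in B$ and $y\notin Q$. The sets $\psi^{-1}[B]$ and $\psi^{-1}[A]$ are complementary $\Gds$ sets, so both are $\Fsd$. The first contains $P$, and the second contains $Q$.
\end{proof}

\end{document}
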